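\documentclass[letterpaper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\rH{{\rm H}}
\def\CH{{\rm CH}}
\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Kum{{\rm Kum}}
\def\Spec{{\rm Spec}}
\def\im{{\rm Im}}
\def\trdeg{{\rm trdeg}}
\def\tors{{\rm tors}}
\def\cris{{\rm cris}}
\def\Zar{{\rm Zar}}
\def\prim{{\rm prim}}
\def\et{{\rm{\acute et}}}
\def\cO{{\cal O}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cI{{\cal I}}
\def\cX{{\cal X}}
\def\cZ{{\cal Z}}
\def\lra{\longrightarrow}

\title{Finiteness of the $p$-primary torsion of the Chow group of supersingular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
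\maketitle

\begin{abstract}
\noindent Over a finitely generated field of characteristic $p$, a supersingular K3 surface
can have infinite transcendental Brauer group. We show that cycles of codimension 2 behave better.
If a smooth projective variety $X$ over such a field has $b_1=0$, $\rho=b_2$ and a zero-cycle of
degree 1, then the torsion subgroup of $\CH^2(X)$ is finite, including its $p$-primary part.
For supersingular K3 surfaces and rationally chain connected varieties with a zero-cycle of degree 1,
the whole group $\CH^2(X)$ is finitely generated, as predicted by Bass's conjecture.
The key step is the finiteness of the $p$-torsion of $\CH^2$ of an arbitrary smooth
variety over a finite field, which we prove without assuming resolution of singularities.
\end{abstract}

\section*{Introduction}

Throughout this paper $k$ is a field finitely generated over $\F_p$, of transcendence degree
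$\trdeg(k)$, and $\bar k$ is an algebraic closure of $k$. For a smooth, projective, geometrically
integral variety $X$ over $k$ we denote by $b_i$ the Betti numbers of $X_{\bar k}$ and by $\rho$
its Picard number. If $M$ is an abelian group, then $M[n]$ is the kernel of multiplication by $n$,
and $M\{p\}$ is the union of the groups $M[p^m]$.

Skorobogatov and Zarhin \cite{SZ08} asked whether the transcendental Brauer group of an abelian
variety or a K3 surface over $k$ is finite. The answer is negative. Its $p$-primary part has finite
exponent, but it can be infinite for supersingular abelian surfaces and supersingular K3 surfaces
\cite{DA24, Sko24, LS24}. The reason is that the $p$-adic cohomology of these varieties contains
unipotent algebraic groups.

The same question arises for zero-cycles, which are on the other side of the Brauer--Manin pairing.
Bass's conjecture \cite{Bas73} predicts that $\CH^2(X)$ is finitely generated, so here the
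unipotent groups should not produce infinite torsion. In characteristic 0, after the case of rational
surfaces \cite{CT83}, the finiteness of $\CH^2(X)_\tors$ was proved for varieties over number fields
with $\rho=b_2$, and for varieties over finitely generated fields with $\rho=b_2$, $b_1=0$ and a
rational point. This is the work of Colliot-Th\'el\`ene and Raskind, Salberger, and Saito
\cite{CTR91, Sal93, Sai91}. Their methods also apply to torsion prime to $p$ in characteristic $p$.
They rely on the finiteness of the \'etale cohomology of an open model of $X$, which fails for
$p$-torsion coefficients.

Our main result covers all the torsion.

\medskip

\noindent{\bf Theorem A}
{\em Let $X$ be a smooth, projective, geometrically integral variety over $k$. Assume that $X$ has
a zero-cycle of degree $1$ or that $\trdeg(k)\leq 2$.

{\rm (i)} If $b_1=0$ and $\rho=b_2$, then $\CH^2(X)_\tors$ is finite.

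{\rm (ii)} If $X$ is a supersingular K3 surface, or if $X$ is rationally chain connected, then
$\CH^2(X)$ is finitely generated.}

\medskip

Part (i) applies, for instance, to smooth complete intersections of dimension at least 3.
Part (ii) applies to geometrically unirational varieties and to Fano varieties
\cite[Thm.~V.2.13]{Kol96}. For the surfaces in (ii) it shows that $K_0(X)$ is finitely generated.

A weaker conclusion needs only that the geometric Brauer group has bounded $p$-primary torsion.
This hypothesis holds when $\rho=b_2$, and also for some non-isotrivial K3 surfaces of finite height.

\medskip

\noindent{\bf Theorem B}
{\em Let $X$ be a smooth, projective, geometrically integral variety over $k$ such that
$\Br(X_{\bar k})\{p\}$ has finite exponent, and let $n\geq 1$. Then $\CH^2(X)[n]$ is finite in
each of the following cases:

{\rm (a)} $\trdeg(k)\leq 1$;

{\rm (b)} $b_1=0$ and $\trdeg(k)=2$;

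{\rm (c)} $b_1=0$ and $X$ has a zero-cycle of degree coprime to $n$.}

\medskip

Both theorems rest on the next one.

\medskip

\noindent{\bf Theorem C}
{\em Let $U$ be a smooth variety over a finite field, not necessarily proper. Then $\CH^2(U)[n]$
is finite for every $n\geq 1$.}

\medskip

For $n$ coprime to $p$, and for projective $U$, this is known from the work of
Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite{CTSS83} and Gros \cite{Gro85}. The projective case
easily gives the case when $U$ is birational to a smooth projective variety, but such a model is
not known to exist in dimension 4 and higher. We use instead a normal projective model, and resolve
only the singularities of its two-dimensional local rings. The coherent cohomology of the resulting
open variety can be infinite. However, Grothendieck's finiteness theorem for local cohomology shows
that in degree 1 its image in the cohomology of the smooth locus of the normal model is finite, and this
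is enough.

Let us make the limits of these results clear. We do not prove the finiteness of
$\CH^2(X)_\tors$ for non-isotrivial K3 surfaces of finite height, and we cannot remove the
assumption on zero-cycles when $\trdeg(k)\geq 3$. Our treatment of torsion prime to $p$, and the use
of the localisation sequence in Section \ref{S2}, follow the classical arguments of
\cite{CTSS83, CTR91}.

In Section \ref{S1} we prove a finiteness theorem for motivic cohomology in all weights
(Theorem \ref{open}) and deduce Theorem C. Theorem B is proved in Section \ref{S2}.
Section \ref{S3} contains the proof of Theorem A and a similar result for isotrivial varieties.
Products are considered in Section \ref{S4}, and K3 surfaces in Section \ref{S5}, where we return
to the examples of \cite{Sko24}.

\section{Cohomology of open varieties} \label{S1}

A variety is an integral separated scheme of finite type over a field. Let $U$ be a smooth variety
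over a finite field of characteristic $p$. We write $\rH^i(U,\Z/n(r))$ for its motivic cohomology.
There is an exact sequence
\begin{equation}
0\to \CH^2(U,1)/n\to \rH^3(U,\Z/n(2))\to \CH^2(U)[n]\to 0. \label{coef}
\end{equation}
If $n$ is coprime to $p$, the middle group embeds into the finite group
$\rH^3_\et(U,\mu_n^{\otimes 2})$ by the Merkurjev--Suslin theorem, cf.~\cite{MS82, CTSS83}.
For powers of $p$ we have
\begin{equation}
\rH^{r+j}(U,\Z/p^m(r))\cong \rH^j_\Zar(U,W_m\Omega^r_{\log}), \label{GL}
\end{equation}
by \cite[\S 8]{GL00} and \cite{GS88}. On the right is the restriction to the Zariski site of the
\'etale sheaf of logarithmic de Rham--Witt forms. In particular, this group is zero for $j<0$,
equals $\rH^0_\et(U,W_m\Omega^r_{\log})$ for $j=0$, and embeds into
$\rH^1_\et(U,W_m\Omega^r_{\log})$ for $j=1$.

We begin with a statement about coherent sheaves.

\begin{lem} \label{coh}
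Let $V$ be a normal projective variety over a field. Let $Z'\subset Z\subset V$ be closed subsets
of codimension at least $3$ and at least $2$, respectively, and let $U=V\setminus Z$. Let
$f\colon W\to V\setminus Z'$ be a proper morphism which is an isomorphism over $U$, and let
$\cF$ be a locally free coherent sheaf on $W$. Then $\rH^0(U,\cF)$ and the image of the restriction
map $\rH^1(W,\cF)\to\rH^1(U,\cF)$ are finite-dimensional.
\end{lem}
{\em Proof.} Let $j\colon U\to V$ be the inclusion. Since $V$ is normal and $Z$ has codimension at
least 2, the sheaf $\cG=j_*(\cF|_U)$ is coherent and reflexive. This proves the first claim, and
shows that $\cG$ satisfies Serre's condition $S_2$.

We have $\cH^0_Z(\cG)=\cH^1_Z(\cG)=0$. Put $\cH=\cH^2_Z(\cG)=R^1j_*(\cF|_U)$. The Leray spectral
sequence gives an exact sequence
$$0\to\rH^1(V,\cG)\to\rH^1(U,\cF)\to\rH^0(V,\cH),$$
whose first term is finite-dimensional. Let $\cI$ be the ideal sheaf of $Z$. The spectral sequence
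$${\cal E}xt^a(\cO_V/\cI^m,\cH^b_Z(\cG))\Rightarrow{\cal E}xt^{a+b}(\cO_V/\cI^m,\cG)$$
identifies the subsheaf of $\cH$ annihilated by $\cI^m$ with ${\cal E}xt^2(\cO_V/\cI^m,\cG)$.
This subsheaf is therefore coherent, and its space of global sections is finite-dimensional.
So it is enough to find an $m$ such that $\cI^m$ annihilates every section $s\in\rH^0(V,\cH)$ that
comes from $\rH^1(W,\cF)$.

The sheaf $R^1f_*\cF$ on $V\setminus Z'$ is coherent and is supported on $Z\setminus Z'$, so it is
annihilated by $\cI^{m_1}$ for some $m_1$. Over $V\setminus Z'$ the section $s$ lies in the image of
$R^1f_*\cF\to\cH$. Hence $\cI^{m_1}s$ is contained in $\cH^0_{Z'}(\cH)$. The spectral sequence
$\cH^a_{Z'}(\cH^b_Z(\cG))\Rightarrow\cH^{a+b}_{Z'}(\cG)$ gives
$$\cH^0_{Z'}(\cH)\cong\cH^2_{Z'}(\cG).$$
By Grothendieck's finiteness theorem (SGA 2, Exp.~VIII, Cor.~2.3), the last sheaf is coherent
provided that ${\rm depth}(\cG_x)\geq 2$ for each $x\in V\setminus Z'$ such that
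$\overline{\{x\}}\cap Z'$ has codimension 1 in $\overline{\{x\}}$. Such a point $x$ has codimension
at least 2 in $V$, so the condition follows from $S_2$. Thus $\cH^0_{Z'}(\cH)$ is coherent. It is
supported on $Z$, so it is annihilated by $\cI^{m_2}$ for some $m_2$. We can take $m=m_1+m_2$.
\hfill$\Box$

\begin{lem} \label{lip}
Let $V$ be a normal projective variety over a perfect field, with singular locus $Z$. There are a
closed subset $Z'\subset Z$ of codimension at least $3$ in $V$, a smooth variety $W$, and a proper
morphism $W\to V\setminus Z'$ which is an isomorphism over $V\setminus Z$.
\end{lem}
{\em Proof.} The set $Z$ contains only finitely many points $z_1,\ldots,z_s$ of codimension 2 in $V$.
Put $V_0=V$. Given a normal variety $V_i$, projective and birational over $V$, each scheme
$V_i\times_V\Spec(\cO_{V,z_l})$ is normal of dimension 2, so $V_i$ has finitely many singular points
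above $z_1,\ldots,z_s$. Let $V_{i+1}$ be the normalisation of the blow-up of $V_i$ in the reduced
closure of these points. This does not change $V_i$ over $V\setminus Z$.

Over $\Spec(\cO_{V,z_l})$ we obtain the sequence of normalised blow-ups of singular points of an
excellent normal two-dimensional scheme. By Lipman's theorem \cite{Lip78} it reaches a regular
scheme after finitely many steps. Hence some $V_i$ is regular at all points above
$z_1,\ldots,z_s$. Let $Z'$ be the image in $V$ of the singular locus of this $V_i$. It is a closed
subset of $Z$ that contains none of the $z_l$, so its codimension is at least 3. Take for $W$ the
inverse image of $V\setminus Z'$ in $V_i$. \hfill$\Box$

\medskip

The variety $V_i$ may have new singular points of codimension 2 lying above $Z'$. This is why
Lemma \ref{coh} is needed.

\begin{theo} \label{open}
Let $U$ be a smooth variety over a finite field of characteristic $p$. Then
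$\rH^i(U,\Z/p^m(r))$ is finite for all $m\geq 1$, $r\geq 0$ and $i\leq r+1$.
\end{theo}
{\em Proof.} By d\'evissage we can assume that $m=1$. Write
$$h^j(U,r)=\rH^{r+j}(U,\Z/p(r))\cong\rH^j_\Zar(U,\Omega^r_{\log}).$$
This group is zero if $j<0$ or $r<0$. We prove by induction on $r$ that it is finite for $j\leq 1$
and all $U$.

If $D\subset U$ is a smooth closed subvariety of codimension $c\geq 1$, we have the localisation
sequence \cite{Blo94}
$$h^{j-c}(D,r-c)\to h^j(U,r)\to h^j(U\setminus D,r)\to h^{j+1-c}(D,r-c).$$
For $j\leq 1$ the outer terms are finite by the induction hypothesis. Over a perfect field, any
proper closed subset can be removed in finitely many steps, each of which removes a smooth closed
subvariety. Thus, for $j\leq 1$, restriction to a dense open subset has finite kernel and cokernel on
$h^j(-,r)$. In particular, we can replace $U$ by any smooth variety birational to it. We take $U$
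to be the smooth locus of a normal projective variety $V$, and choose $W\supset U$ as in
Lemma \ref{lip}.

Let $Z\Omega^r$ be the sheaf of closed $r$-forms. We regard it as a submodule of $F_*\Omega^r$, where
$F$ is the absolute Frobenius. It is then coherent and locally free. There is an exact sequence of
\'etale sheaves \cite[\S 0.2]{Ill79}
$$0\to\Omega^r_{\log}\to Z\Omega^r\xrightarrow{1-C}\Omega^r\to 0,$$
where $C$ is the Cartier operator. The group $\rH^0(U,\Omega^r)$ is finite by Lemma \ref{coh}.
Hence $h^0(U,r)$ is finite, and so is the kernel of the composition
$$h^1(U,r)\hookrightarrow\rH^1_\et(U,\Omega^r_{\log})\to\rH^1(U,Z\Omega^r).$$
This composition sends the image of $h^1(W,r)$ into the image of $\rH^1(W,Z\Omega^r)$, which is finite
by Lemma \ref{coh}. So the image of $h^1(W,r)$ in $h^1(U,r)$ is finite. We have seen that it has
finite index, hence $h^1(U,r)$ is finite. \hfill$\Box$

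\medskip

\noindent{\em Proof of Theorem C.} We can assume that $n$ is prime. The middle term of (\ref{coef})
is finite, by the Merkurjev--Suslin theorem if $n\neq p$ and by Theorem \ref{open} if $n=p$.
\hfill$\Box$

\section{Chow group of the generic fibre} \label{S2}

In this section and the next, $X$ is a smooth, projective, geometrically integral variety over $k$
of dimension $d$. We assume that $d\geq 2$, since otherwise $\CH^2(X)=0$. We shall often use that the
Picard group of a smooth variety over a finitely generated field is finitely generated, as is the
group of units of a smooth variety over a finite field, see \cite{Kah06}.

A {\em model} of $X$ is a smooth projective morphism $\pi\colon\cX\to B$ with geometrically integral
fibres and generic fibre $X$, where $B$ is a smooth variety over $\F_p$ with function field $k$.
Models exist by spreading out. For $v\in B$ we denote by $X_v$ the fibre at $v$ and by $X_{\bar v}$
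the geometric fibre. We say that $X$ has {\em constant Picard number} if it has a model such that
$\rho(X_{\bar v})=\rho$ for all points $v\in B$ of codimension 1. We call $X$ {\em isotrivial} if
$X_{\bar k}$ can be defined over $\bar\F_p$.

Let $r_2$ be the multiplicity of the slope 1 in the second crystalline cohomology of $X_{\bar k}$.
We have $\rho\leq r_2\leq b_2$ and
\begin{equation}
\Br(X_{\bar k})\{p\}\cong(\Q_p/\Z_p)^{r_2-\rho}\oplus(\text{a group of finite exponent}),
\label{pet}
\end{equation}
see Petrov's appendix \cite[Thm.~A.1]{Sko24}.

\begin{lem} \label{const}
If $\Br(X_{\bar k})\{p\}$ has finite exponent, or if $X$ is isotrivial, then $X$ has constant Picard
number.
\end{lem}
{\em Proof.} In the first case $\rho=r_2$ by (\ref{pet}). The Newton polygon of crystalline
cohomology is constant on a dense open subset of the base of a smooth proper family \cite{Cre86}.
For $v$ in this subset we have
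$\rho\leq\rho(X_{\bar v})\leq r_2(X_{\bar v})=r_2=\rho$. In the second case, after shrinking $B$,
the model becomes a product over a finite cover of $B$. It remains to note that the Picard number is
invariant under extensions of algebraically closed fields. \hfill$\Box$

\medskip

Fix a model and put $G=\CH^2(\cX)/\pi^*\CH^2(B)$. Let $v\in B$ be a point of codimension 1 with closure
$B_v$. The restriction map from the divisor class group of $\pi^{-1}(B_v)$ to $\Pic(X_v)$ is
surjective. Its kernel is generated by inverse images of prime divisors of $B_v$, because the fibres
of $\pi$ are geometrically integral. So taking closures of divisors gives a homomorphism
$\lambda_v\colon\Pic(X_v)\to G$, and the localisation sequence gives an exact sequence
\begin{equation}
\bigoplus_v\Pic(X_v)\stackrel{\lambda}\lra G\to\CH^2(X)\to 0. \label{loc}
\end{equation}
Let $T\subset G$ be the subgroup generated by the elements $\lambda_v(L)$, for all $v$ and all
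numerically trivial $L\in\Pic(X_v)$.

\begin{prop} \label{vert}
Suppose that $X$ has constant Picard number. For a suitable model there are an integer $N\geq 1$
and a finitely generated subgroup $S\subset G$ such that $N\cdot\im(\lambda)\subset S+T$.
\end{prop}
{\em Proof.} Choose a finite extension $k'/k$, not necessarily separable, and classes
$D_1,\ldots,D_\rho\in\Pic(X_{k'})$ that form a basis of $\NS(X_{\bar k})\otimes\Q$. Take a model as in
the definition of constant Picard number. Shrink $B$ so that its normalisation $B'$ in $k'$ is
smooth over $\F_p$ and flat over $B$. Let $\pi'\colon\cX'\to B'$ be the base change of $\pi$, and let
$g\colon\cX'\to\cX$ be the projection. Extend the $D_i$ to $\cX'$, and let $S$ be the image in $G$ of
$$\sum_{i=1}^\rho g_*\big(D_i\cdot\pi'^*\Pic(B')\big).$$
This is a finitely generated group.

Let $H$ be a relatively ample line bundle on $\cX$. The matrix of intersection numbers
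$(D_i\cdot D_j\cdot H^{d-2})$ is the same on all fibres of $\pi'$. Its determinant $\delta$ is
non-zero by the Hodge index theorem (SGA 6, Exp.~XIII, \S 7).

Let $v\in B$ have codimension 1, let $w\in B'$ be a point above $v$, and let $L\in\Pic(X_v)$. Since
$\delta\neq 0$ and $\rho(X_{\bar w})=\rho$, the $D_i$ form a basis of $\NS(X_{\bar w})\otimes\Q$.
By Cramer's rule we can write
$$\delta L|_{X_w}=\sum_i a_iD_i|_{X_w}+M,$$
where $a_i\in\Z$ and $M\in\Pic(X_w)$ is numerically trivial. Now apply the norm from $X_w$ to $X_v$,
followed by $\lambda_v$. The left-hand side goes to $\delta\,[k(w):k(v)]\,\lambda_v(L)$. The class
$D_i|_{X_w}$ goes to the image of $g_*(D_i\cdot\pi'^*[B'_w])$, which is in $S$, and $M$ goes to
an element of $T$. Since $[k(w):k(v)]\leq[k':k]$, we can take $N=|\delta|\cdot[k':k]!$. \hfill$\Box$

\begin{lem} \label{tau}
If $b_1=0$ or $\trdeg(k)\leq 1$, then $T$ has finite exponent.
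\end{lem}
{\em Proof.} The scheme ${\bf Pic}^\tau_{\cX/B}$ is of finite type over $B$ (SGA 6, Exp.~XIII,
Thm.~4.7). If $b_1=0$, its fibres are finite, so the number of their geometric points is bounded.
This proves the lemma in the first case.

Now let $B$ be a curve. By \cite{dJ96} there is an alteration $h\colon Y\to\overline\cX$ of a
projective compactification of $\cX$, where $Y$ is smooth and projective over a finite field.
The group $\CH^2(Y)_\tors$ is finite \cite{CTSS83, Gro85}, say of order $t$. Let $v\in B$ be a closed
point. A numerically trivial $L\in\Pic(X_v)$ has finite order, because $k(v)$ is finite. Hence the
class
$$y=c_1(h^*L)\cap[h^{-1}(X_v)]\in\CH^2(Y)$$
has finite order, so $ty=0$. By the projection formula, the restriction of $h_*y$ to $\cX$ is
$\deg(h)\lambda_v(L)$. Thus $t\deg(h)$ annihilates $T$. \hfill$\Box$

\medskip

Call an abelian group $M$ {\em small} if $M[n]$ is finite for all $n\geq 1$. Theorem C says that
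$\CH^2(\cX)$ is small. For a small module $M$ over a ring $R=\Z[1/m]$ we have two elementary facts:

\smallskip

(1) if $S\subset M$ is a finitely generated submodule, then $M/S$ is small, because the sequence
$M[n]\to(M/S)[n]\to S/n$ is exact;

(2) if $NM$ is finitely generated for some $N\geq 1$, then $M$ is finitely generated.

\begin{theo} \label{ntors}
Suppose that $X$ has constant Picard number. Then $\CH^2(X)[n]$ is finite in each of the cases
{\rm (a)}, {\rm (b)}, {\rm (c)} of Theorem B. If $b_1=0$ and $X(k)\neq\emptyset$, then there is a model
with $B$ affine for which $G\to\CH^2(X)$ is an isomorphism.
\end{theo}
{\em Proof.} Take a model as in Proposition \ref{vert}. In cases (a) and (b) put $R=\Z$. In case (c)
put $R=\Z[1/m]$, where $m\geq 1$ is coprime to $n$ and is the degree of a zero-cycle on $X$.

We claim that $G\otimes R$ is small. In case (a) we have $\CH^2(B)=0$. In case (b) the group $\CH^2(B)$
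is a quotient of the Chow group of zero-cycles of a smooth projective surface over a finite field,
so it is finitely generated \cite{KS83}, and we apply (1). In case (c) let $\zeta\in\CH^d(\cX)$ be the
closure of a zero-cycle of degree $m$. The map $z\mapsto m^{-1}\pi_*(z\cdot\zeta)$ is a left inverse of
$\pi^*$, so $G\otimes R$ is a direct summand of $\CH^2(\cX)\otimes R$. This proves the claim.

By Proposition \ref{vert} and Lemma \ref{tau}, a non-zero multiple of $\im(\lambda)$ is finitely
generated. By (2), the $R$-module $\im(\lambda)\otimes R$ is finitely generated. By (1) and
(\ref{loc}), the group $\CH^2(X)\otimes R$ is small. Its $n$-torsion subgroup is $\CH^2(X)[n]$.

If $b_1=0$ and $X(k)\neq\emptyset$, we can take $R=\Z$. Then $\im(\lambda)$ is generated by the images of
finitely many maps $\lambda_v$. Replacing $B$ by an affine open subset which avoids these points $v$,
we obtain $G\cong\CH^2(X)$. \hfill$\Box$

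\medskip

Theorem B follows from Lemma \ref{const} and Theorem \ref{ntors}.

\section{Supersingular and isotrivial varieties} \label{S3}

To pass from the finiteness of $\CH^2(X)[n]$ for all $n$ to the finiteness of $\CH^2(X)_\tors$, we
have to bound the exponent. For a smooth variety $Y$ over $\F_p$ we put
$$\rH^i(Y,\Z_p(r))=\rH^{i-r}\big(R\varprojlim R\Gamma_\et(Y,W_m\Omega^r_{\log})\big),\qquad
\rH^i_\cris(Y)=\rH^i_\cris(Y/\Z_p)\otimes\Q,$$
and $\rH^i(Y,\Q_p(r))=\rH^i(Y,\Z_p(r))\otimes\Q$. There is a functorial exact sequence
\begin{equation}
0\to\rH^{i-1}_\cris(Y)/(F-p^r)\to\rH^i(Y,\Q_p(r))\to\rH^i_\cris(Y)^{F=p^r}\to 0. \label{syn}
\end{equation}
It does not require $Y$ to be proper. It follows from \cite[Prop.~8.4]{BMS19}, since each step of the
Nygaard filtration is isogenous to the whole de Rham--Witt complex.

\begin{theo} \label{exp}
If $b_1=0$ and $\rho=b_2$, then $\CH^2(X)_\tors$ has finite exponent.
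\end{theo}
{\em Proof.} For a finite extension $k'/k$ the kernel of $\CH^2(X)\to\CH^2(X_{k'})$ is annihilated
by $[k':k]$. So we can assume that $X$ has a $k$-point and that $\Pic(X)$ surjects onto
$\Pic(X_{\bar k})=\NS(X_{\bar k})$. Choose a model as in the last statement of Theorem \ref{ntors}, and
shrink $B$, keeping it affine, so that the $k$-point extends to a section. We use the subscript $e$ for
the kernel of restriction to this section. Then $\CH^2(\cX)_e\cong G\cong\CH^2(X)$, so (\ref{coef})
gives exact sequences of finite groups
\begin{equation}
0\to\CH^2(\cX,1)_e/n\to\rH^3(\cX,\Z/n(2))_e\to\CH^2(X)[n]\to 0. \label{coefe}
\end{equation}
We shall bound the first term from below and the second term from above.

\smallskip

{\em Step 1: decomposable classes.} The group $E=\cO(B)^\times=\CH^1(B,1)$ is finitely generated, say
of rank $u$. Choose $D_1,\ldots,D_\rho\in\Pic(\cX)_e$ that form a basis of
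$\NS(X_{\bar k})\otimes\Q$, and a relatively ample line bundle $H$. Consider the maps
$$E^\rho\to\CH^2(\cX,1)_e\to E^\rho,\qquad (f_i)\mapsto\sum_i\pi^*f_i\cdot D_i,\qquad
z\mapsto\big(\pi_*(z\cdot D_j\cdot H^{d-2})\big)_j.$$
Their composition is given by the matrix $(D_i\cdot D_j\cdot H^{d-2})$, so it has finite cokernel.
Therefore
\begin{equation}
|\CH^2(\cX,1)_e/n|\geq c_1\,|E/n|^\rho,\qquad
\dim_{\Q_p}\big(\varprojlim\CH^2(\cX,1)_e/p^m\big)\otimes\Q\geq\rho u, \label{low}
\end{equation}
where $c_1>0$ does not depend on $n$.

\smallskip

{\em Step 2: torsion prime to $p$.} Let $n$ be coprime to $p$ and write
${\cal R}^j=R^j\pi_*\mu_n^{\otimes 2}$. The section splits off the row $j=0$ of the Leray spectral
sequence. Hence the order of the middle term of (\ref{coefe}) is at most
$$|\rH^0_\et(B,{\cal R}^3)|\cdot|\rH^1_\et(B,{\cal R}^2)|\cdot|\rH^2_\et(B,{\cal R}^1)|.$$
The first group embeds into the Frobenius invariants of $\rH^3_\et(X_{\bar b},\mu_n^{\otimes 2})$ for a
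fixed closed point $b\in B$. Its order is bounded independently of $n$, by the Weil conjectures and by
Gabber's theorem that $\ell$-adic cohomology is torsion-free for almost all $\ell$ \cite{Gab83},
cf.~\cite[Thm.~2]{CTSS83}.

By the Kummer sequence, ${\cal R}^1$ corresponds to the Galois module $\NS(X_{\bar k})[n]\otimes\mu_n$,
and ${\cal R}^2$ to an extension of $\Br(X_{\bar k})[n]\otimes\mu_n$ by $\NS(X_{\bar k})\otimes\mu_n$.
The group $\NS(X_{\bar k})_\tors$ is finite. So is the prime-to-$p$ part of $\Br(X_{\bar k})$, by the
equality $\rho=b_2$ and Gabber's theorem. Thus, up to sheaves from a fixed finite list,
${\cal R}^1$ is zero and ${\cal R}^2$ is $\mu_n^{\oplus\rho}$. The sheaves in this list have finite
cohomology groups, and $|\rH^1_\et(B,\mu_n)|\leq|E/n|\cdot|\Pic(B)_\tors|$. So the middle term of
(\ref{coefe}) has order at most $c_2\,|E/n|^\rho$, where $c_2$ does not depend on $n$.
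By (\ref{low}) we obtain $|\CH^2(X)[n]|\leq c_2/c_1$.

\smallskip

{\em Step 3: $p$-primary torsion.} We first show that
\begin{equation}
\dim_{\Q_p}\rH^3(\cX,\Q_p(2))_e\leq\rho u. \label{up}
\end{equation}
The relative crystalline cohomology of $\pi$ gives $F$-isocrystals $M^j$ on $B$, whose fibres at closed
points $b$ are $\rH^j_\cris(X_b)$, and a Frobenius-equivariant spectral sequence
$\rH^i(B,M^j)\Rightarrow\rH^{i+j}_\cris(\cX)$, see \cite[\S 3]{Ogu84} and \cite[\S 2]{Mor19}.
The rank of $M^j$ is $b_j$ by \cite{KM74}, so $M^1=0$. The Chern classes of $D_1,\ldots,D_\rho$ are
horizontal sections of $M^2$ on which $F$ acts as $p$. They form a basis of each fibre, so
$M^2\cong\cO(-1)^{\oplus\rho}$. Splitting off the row $j=0$ we obtain an isomorphism
$\rH^2_\cris(\cX)_e\cong\rH^0_\cris(B)(-1)^{\oplus\rho}$ and an exact sequence
$$0\to\rH^1_\cris(B)(-1)^{\oplus\rho}\to\rH^3_\cris(\cX)_e\to\rH^0(B,M^3).$$
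The space $\rH^2_\cris(\cX)_e$ is finite-dimensional of slope 1, so $F-p^2$ is bijective on it.
The space $\rH^0(B,M^3)$ embeds into $\rH^3_\cris(X_b)$, which is pure of weight 3 by \cite{KM74},
so $F-p^2$ is injective on it. Now (\ref{syn}) gives
$$\rH^3(\cX,\Q_p(2))_e\cong\big(\rH^1_\cris(B)^{F=p}\big)^{\oplus\rho}.$$
By (\ref{syn}) again, $\rH^1_\cris(B)^{F=p}$ is a quotient of $\rH^1(B,\Q_p(1))$. Since $\Pic(B)$ is
finitely generated, the Kummer sequence shows that $\rH^1(B,\Q_p(1))\cong E\otimes\Q_p$.
This proves (\ref{up}).

The groups in (\ref{coefe}) are finite, so the sequence remains exact in the limit over $n=p^m$.
By (\ref{GL}) the limit of the middle terms embeds into
$\varprojlim\rH^1_\et(\cX,W_m\Omega^2_{\log})_e$, which is a quotient of $\rH^3(\cX,\Z_p(2))_e$.
Comparing (\ref{low}) and (\ref{up}), we see that $\varprojlim\CH^2(X)[p^m]$ has rank 0. This group is
torsion-free, hence it is zero. A $p$-primary torsion group with finite $p$-torsion and zero Tate
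module is finite, so $\CH^2(X)\{p\}$ is finite. Together with Step 2 this proves the theorem.
\hfill$\Box$

\medskip

Let $\Omega$ be an algebraic closure of $\bar k(X)$. We say that $\CH_0$ is {\em supported in dimension
$s$} if there is a closed subset $C\subset X_{\bar k}$ of dimension at most $s$ such that
$\CH_0(C_\Omega)\otimes\Q\to\CH_0(X_\Omega)\otimes\Q$ is surjective. The next lemma is a standard
application of the method of Bloch and Srinivas \cite{BS83}.

\begin{lem} \label{BS}
If $\CH_0$ is supported in dimension $1$, then $\rho=b_2$ and $N\cdot\CH^2(X)$ is finitely generated for
some $N\geq 1$. If $\CH_0$ is supported in dimension $0$, then also $b_1=0$.
\end{lem}
{\em Proof.} By \cite{BS83}, a positive multiple of the diagonal of $X_{\bar k}$ is rationally
equivalent to $\Gamma_1+\Gamma_2$, where $\Gamma_1$ is supported on $X_{\bar k}\times C$, and
$\Gamma_2$ is supported on $D\times X_{\bar k}$ for a divisor $D$. Let $\tilde C$ and $\tilde D$ be
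disjoint unions of smooth projective alterations of the components of $C$ and $D$. After taking a
further multiple, $\Gamma_1$ and $\Gamma_2$ lift to $X_{\bar k}\times\tilde C$ and
$\tilde D\times X_{\bar k}$. All these data, including the rational equivalence, are defined over a
finite extension $k'$ of $k$.

Let a correspondence $\Gamma$ act by $z\mapsto p_{1*}(\Gamma\cdot p_2^*z)$. On $\CH^2(X_{k'})$ the action of
$\Gamma_1$ factors through $\CH^2(\tilde C)=0$, and that of $\Gamma_2$ factors through the finitely
generated group $\Pic(\tilde D)$. So a non-zero multiple of $\CH^2(X_{k'})$ is finitely generated.
Taking norms we obtain the same for $\CH^2(X)$.

On $\ell$-adic cohomology in degree 2 the two actions factor through $\rH^2(\tilde C)$ and
$\rH^0(\tilde D)$, which are spanned by algebraic classes. Hence $\rho=b_2$. In degree 1 they
factor through $\rH^1(\tilde C)$ and $0$, which gives the last statement. \hfill$\Box$

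\begin{cor} \label{fg}
The group $\CH^2(X)$ is finitely generated in each of the following cases:

{\rm (i)} $\CH_0$ is supported in dimension $1$ and $\trdeg(k)\leq 1$;

{\rm (ii)} $\CH_0$ is supported in dimension $0$, and either $\trdeg(k)\leq 2$ or $X$ has a zero-cycle of
degree $1$.
\end{cor}
{\em Proof.} By Lemma \ref{BS} we have $\rho=b_2$, so $X$ has constant Picard number, and $b_1=0$ in
case (ii). Thus $\CH^2(X)$ is small by Theorem \ref{ntors}. It remains to use Lemma \ref{BS} and
fact (2). \hfill$\Box$

\medskip

Case (i) includes all supersingular abelian varieties over global fields, since the Albanese kernel of
a supersingular abelian variety over an algebraically closed field is trivial \cite{Fak02}.

\medskip

\noindent{\em Proof of Theorem A.} In (i) the group $\CH^2(X)$ is small by Theorem \ref{ntors}, and its
torsion subgroup has finite exponent by Theorem \ref{exp}. For (ii), by Corollary \ref{fg} it is enough
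to know that $\CH_0$ is supported in dimension 0. This is clear for rationally chain connected
varieties. For supersingular K3 surfaces, that is, those with $\rho=22$, it is proved by Fakhruddin
\cite{Fak02}. (When the Artin invariant is at most 9 it also follows from Zou's recent theorem that
these surfaces are unirational \cite[Thm.~A]{Zou26}.) \hfill$\Box$

\medskip

For isotrivial varieties no condition on $\rho$ is needed.

\begin{theo} \label{iso}
Let $X$ be isotrivial, and assume that $b_1=0$ or $\trdeg(k)\leq 1$. Then $\CH^2(X)_\tors$ has finite
exponent. It is finite if, in addition, $X$ has a zero-cycle of degree $1$ or $\trdeg(k)\leq 2$.
\end{theo}
{\em Proof.} The second statement follows from the first by Lemma \ref{const} and
Theorem \ref{ntors}. To prove the first statement we can replace $k$ by a finite extension. By
\cite{dJ96} we can assume that $X$ has a model $\cX=X_0\times_\F B$, where $X_0$ and $B$ are smooth,
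projective and geometrically integral over a finite field $\F$. We can also assume that
$X_0(\F)\neq\emptyset$ and that $\Pic(X_0)$ surjects onto the geometric N\'eron--Severi group.

The group $G$ is a direct summand of $\CH^2(\cX)$, so $G_\tors$ is finite \cite{CTSS83, Gro85}.
We have $\im(\lambda)=S+T$, where $S$ is the image of $\Pic(X_0)\otimes\Pic(B)$, and $T$ is a torsion group
by Lemma \ref{tau}. Over a finite field a numerically trivial divisor class has finite order.
Thus we can choose finitely many curves $C_i\subset X_0$ and $C'_j\subset B$ such that a divisor class
of degree 0 on all $C_i$, respectively on all $C'_j$, has finite order. Intersection with the surfaces
$C_i\times C'_j$ kills $\pi^*\CH^2(B)$, so it defines a homomorphism $\varphi\colon G\to\Z^s$. By the
choice of the curves, the kernel of $\varphi|_S$ is a torsion group.

Let $S'\subset G$ be the inverse image of $\CH^2(X)_\tors$. Each element of $S'$ has a non-zero multiple
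in $S$, so the kernel of $\varphi|_{S'}$ is contained in $G_\tors$. Hence $S'$ is finitely generated,
and its torsion quotient $\CH^2(X)_\tors$ is finite. \hfill$\Box$

\section{Products of varieties} \label{S4}

Let $X$ and $Y$ be smooth, projective, geometrically integral varieties over $k$ with base points
$x_0\in X(k)$ and $y_0\in Y(k)$. Following \cite[\S 1]{Sko24}, we call a class on $X\times_kY$
{\em primitive} if its restrictions to $x_0\times Y$ and $X\times y_0$ are zero. The primitive classes form
a direct summand. It is the image of the projector $\varepsilon=(1-a^*)(1-b^*)$, where
$a(x,y)=(x_0,y)$ and $b(x,y)=(x,y_0)$. In particular,
$$\CH^2(X\times_kY)\cong\CH^2(X)\oplus\CH^2(Y)\oplus\CH^2(X\times_kY)_\prim.$$
For the primitive part we can drop the condition $b_1=0$ from Theorem B.

\begin{theo} \label{prod}
If $\Br(X_{\bar k}\times_{\bar k}Y_{\bar k})\{p\}_\prim$ has finite exponent, then
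$\CH^2(X\times_kY)_\prim[n]$ is finite for all $n\geq 1$. The hypothesis holds if the Albanese varieties
of $X$ and $Y$ are both supersingular, or if their Newton polygons have no common slope.
\end{theo}
{\em Proof.} Over an algebraically closed field the primitive part of the Picard group is the group
of homomorphisms from the Albanese variety of $X$ to the Picard variety of $Y$
\cite[Prop.~5.7.3]{CTS21}. It is free of finite rank, and contains no non-zero numerically trivial
class. Let $\rho'$ be its rank over $\bar k$, and let $r'$ be the multiplicity of the slope 1 in
$\rH^1_\cris(X_{\bar k})\otimes\rH^1_\cris(Y_{\bar k})$. Applying (\ref{pet}) to $X$, $Y$ and $X\times_kY$,
we see that $\rho'\leq r'$, and that the hypothesis says that $\rho'=r'$. If both Albanese varieties are
supersingular,then $\rho'=r'=b_1(X)b_1(Y)$. If they have no common slope, then $r'=0$ by the symmetry of Newton polygons.
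This proves the second statement.

Choose models of $X$ and $Y$ over the same base $B$, to which the base points extend, and whose
Newton polygons are constant. Let $\cZ\to B$ be their fibre product, with fibres $Z_v$. As in
Lemma \ref{const}, the rank of $\Pic(Z_{\bar v})_\prim$ is $\rho'$ for all $v$.

The projector $\varepsilon$ acts on the sequence (\ref{loc}) for $\cZ$. Indeed, removing from $B$ the
singular locus of $B_v$ does not change $G$. After this, $\lambda_v$ is induced by the direct image from the
smooth divisor above $B_v$, and so it commutes with pull-back by $B$-endomorphisms of $\cZ$. As
$\varepsilon$ kills the classes coming from $B$, we obtain an exact sequence
$$\bigoplus_v\Pic(Z_v)_\prim\stackrel{\lambda}\lra\CH^2(\cZ)_\prim\to\CH^2(X\times_kY)_\prim\to 0.$$
The middle group is small by Theorem C.

Now repeat the proof of Proposition \ref{vert}. Take for $D_1,\ldots,D_{\rho'}$ a basis of the primitive
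Picard group over $\bar k$, and for $H$ the sum of ample classes coming from $X$ and $Y$. The $D_i$ are
orthogonal to $H$, so $\delta\neq 0$ by the Hodge index theorem. If $L$ is primitive, then the class $M$
in that proof is primitive and numerically trivial, hence zero. Thus, after shrinking $B$, a non-zero
multiple of the image of $\lambda$ is finitely generated. The theorem follows from facts (2) and (1).
\hfill$\Box$

\begin{cor} \label{curves}
Let $C_1$ and $C_2$ be smooth, projective, geometrically integral curves over $k$ that have $k$-points
and supersingular Jacobians. Then $\CH_0(C_1\times_kC_2)$ is finitely generated.
\end{cor}
{\em Proof.} As $\CH^2(C_i)=0$, every class in $\CH_0(C_1\times_kC_2)$ is primitive, so this group is small
by Theorem \ref{prod}. Over $\Omega$ both Jacobians are quotients of powers of a supersingular elliptic
curve $E$. Hence the Albanese kernel of $(C_1\times_kC_2)_\Omega$, which is generated by external products
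of zero-cycles of degree 0, is a quotient of a sum of copies of the Albanese kernel of $E\times E$.
The latter is trivial \cite{Fak02}. So $\CH_0$ is supported in dimension 1, and we conclude by
Lemma \ref{BS} and fact (2). \hfill$\Box$

\section{K3 surfaces} \label{S5}

A K3 surface has $b_1=0$, and the second Chern class of its tangent bundle is a zero-cycle of degree 24.
If its height $h$ is finite, then $r_2=22-2h$.

\begin{cor} \label{K3}
Let $X$ be a K3 surface over $k$. Put $m=1$ if $X$ has a zero-cycle of degree $1$ or $\trdeg(k)\leq 2$,
and put $m=6$ otherwise.

{\rm (i)} If $X$ is supersingular, then $\CH_0(X)\otimes\Z[1/m]$ and $K_0(X)\otimes\Z[1/m]$ are finitely
generated $\Z[1/m]$-modules.

{\rm (ii)} If $X$ is isotrivial, then the prime-to-$m$ torsion subgroup of $\CH_0(X)$ is finite.

{\rm (iii)} If $X$ has finite height $h$ and $\rho=22-2h$, then $\CH_0(X)[n]$ is finite for all $n$
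coprime to $m$.

\noindent In particular, if $p\geq 5$, then $\CH_0(X)\{p\}$ is finite for every supersingular or
isotrivial K3 surface over $k$.
\end{cor}
{\em Proof.} In all three cases $X$ has constant Picard number by (\ref{pet}) and Lemma \ref{const}.
By Theorem \ref{ntors} the group $\CH_0(X)\otimes\Z[1/m]$ is small. This gives (iii), and (ii) follows
from Theorem \ref{iso}. In case (i) we have already used that $\CH_0$ is supported in dimension 0, so the
statement for $\CH_0(X)$ follows from Lemma \ref{BS} and fact (2). Finally, $K_0(X)$ has a filtration with
quotients $\Z$, $\Pic(X)$ and $\CH_0(X)$. \hfill$\Box$

\medskip

\noindent{\bf Example 1}.
Let $p\neq 2$ and let $k$ be infinite. Take a supersingular elliptic curve $E$ over $k$, and put
$A=E\times_kE$ and $X=\Kum(A)$. Both surfaces have infinite transcendental Brauer groups
\cite[\S 4, Example 1]{Sko24}. The surface $X$ has $k$-points on the exceptional curve above the origin.
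By Corollaries \ref{curves} and \ref{K3}, the groups $\CH_0(A)$ and $\CH_0(X)$ are finitely generated.
Zero-cycles of degree 0 on $X$ are torsion in $\CH_0(X)$, so they form a finite group. Hence the infinite
group $\Br(X)$ divides $X(k)$ into only finitely many Brauer equivalence classes.

\medskip

\noindent{\bf Example 2}.
Let $p\neq 2$, let $E$ be supersingular, and let $E'$ be an elliptic curve over $k$ with
$j(E')\notin\bar\F_p$. The surface $X=\Kum(E\times_kE')$ has a $k$-point, height 2 and $\rho=18$.
So $\CH_0(X)[n]$ is finite for all $n$ by Corollary \ref{K3} (iii), and the same holds for $E\times_kE'$
by Theorem \ref{prod}.

On the other hand, the surface $\Kum(E'\times_kE')$ of \cite[\S 4, Example 2]{Sko24} has $\rho=19$ and
$r_2=20$. When $k$ is a global field, its Picard number jumps at every place of good reduction.
Theorem B says nothing about this surface, since controlling the image of $\lambda$ would require
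relations between the new divisor classes at infinitely many places.

\begin{thebibliography}{CTSS83}

\bibitem[Bas73]{Bas73} H.~Bass. Some problems in ``classical'' algebraic $K$-theory. In: {\em Algebraic
$K$-theory II}, Lecture Notes in Math. {\bf 342}, Springer, 1973, 3--73.

\bibitem[BMS19]{BMS19} B.~Bhatt, M.~Morrow and P.~Scholze. Topological Hochschild homology and integral
$p$-adic Hodge theory. {\em Publ. Math. IH\'ES} {\bf 129} (2019) 199--310.

\bibitem[Blo94]{Blo94} S.~Bloch. The moving lemma for higher Chow groups. {\em J. Algebraic Geom.}
{\bf 3} (1994) 537--568.

\bibitem[BS83]{BS83} S.~Bloch and V.~Srinivas. Remarks on correspondences and algebraic cycles.
{\em Amer. J. Math.} {\bf 105} (1983) 1235--1253.

\bibitem[CT83]{CT83} J.-L.~Colliot-Th\'el\`ene. Hilbert's Theorem 90 for $K_2$, with application to the
Chow groups of rational surfaces. {\em Invent. Math.} {\bf 71} (1983) 1--20.

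\bibitem[CTR91]{CTR91} J.-L.~Colliot-Th\'el\`ene et W.~Raskind. Groupe de Chow de codimension deux des
vari\'et\'es d\'efinies sur un corps de nombres: un th\'eor\`eme de finitude pour la torsion.
{\em Invent. Math.} {\bf 105} (1991) 221--245.

\bibitem[CTSS83]{CTSS83} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc et C.~Soul\'e. Torsion dans le groupe de
Chow de codimension deux. {\em Duke Math. J.} {\bf 50} (1983) 763--801.

\bibitem[CTS21]{CTS21} J.-L.~Colliot-Th\'el\`ene and A.N.~Skorobogatov. {\em The Brauer--Grothendieck
group.} Springer, 2021.

\bibitem[Cre86]{Cre86} R.~Crew. Specialization of crystalline cohomology. {\em Duke Math. J.} {\bf 53}
(1986) 749--757.

\bibitem[D'A24]{DA24} M.~D'Addezio. Boundedness of the $p$-primary torsion of the Brauer group of an
abelian variety. {\em Compos. Math.} {\bf 160} (2024).

\bibitem[dJ96]{dJ96} A.J.~de Jong. Smoothness, semi-stability and alterations. {\em Publ. Math. IH\'ES}
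{\bf 83} (1996) 51--93.

\bibitem[Fak02]{Fak02} N.~Fakhruddin. On the Chow groups of supersingular varieties. {\em Canad. Math.
Bull.} {\bf 45} (2002) 204--212.

\bibitem[Gab83]{Gab83} O.~Gabber. Sur la torsion dans la cohomologie $\ell$-adique d'une vari\'et\'e.
{\em C. R. Acad. Sci. Paris} {\bf 297} (1983) 179--182.

\bibitem[GL00]{GL00} T.~Geisser and M.~Levine. The $K$-theory of fields in characteristic $p$.
{\em Invent. Math.} {\bf 139} (2000) 459--493.

\bibitem[Gro85]{Gro85} M.~Gros. Sur la partie $p$-primaire du groupe de Chow de codimension deux.
{\em Comm. Algebra} {\bf 13} (1985) 2407--2420.

\bibitem[GS88]{GS88} M.~Gros et N.~Suwa. La conjecture de Gersten pour les faisceaux de Hodge--Witt
logarithmique. {\em Duke Math. J.} {\bf 57} (1988) 615--628.

\bibitem[Ill79]{Ill79} L.~Illusie. Complexe de de Rham--Witt et cohomologie cristalline. {\em Ann. Sci.
\'Ec. Norm. Sup.} {\bf 12} (1979) 501--661.

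\bibitem[Kah06]{Kah06} B.~Kahn. Sur le groupe des classes d'un sch\'ema arithm\'etique. {\em Bull. Soc.
Math. France} {\bf 134} (2006) 395--415.

\bibitem[KS83]{KS83} K.~Kato and S.~Saito. Unramified class field theory of arithmetical surfaces.
{\em Ann. of Math.} {\bf 118} (1983) 241--275.

\bibitem[KM74]{KM74} N.~Katz and W.~Messing. Some consequences of the Riemann hypothesis for varieties over
finite fields. {\em Invent. Math.} {\bf 23} (1974) 73--77.

\bibitem[Kol96]{Kol96} J.~Koll\'ar. {\em Rational curves on algebraic varieties.} Springer, 1996.

\bibitem[LS24]{LS24} C.D.~Lazda and A.N.~Skorobogatov. Boundedness of the $p$-primary torsion of the
Brauer groups of K3 surfaces. Preprint, 2024.

\bibitem[Lip78]{Lip78} J.~Lipman. Desingularization of two-dimensional schemes. {\em Ann. of Math.}
{\bf 107} (1978) 151--207.

\bibitem[MS82]{MS82} A.S.~Merkurjev and A.A.~Suslin. $K$-cohomology of Severi--Brauer varieties and the
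norm residue homomorphism. {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 46} (1982) 1011--1046.

\bibitem[Mor19]{Mor19} M.~Morrow. A variational Tate conjecture in crystalline cohomology. {\em J. Eur.
Math. Soc.} {\bf 21} (2019) 3467--3511.

\bibitem[Ogu84]{Ogu84} A.~Ogus. $F$-isocrystals and de Rham cohomology II: convergent isocrystals.
{\em Duke Math. J.} {\bf 51} (1984) 765--850.

\bibitem[Sai91]{Sai91} S.~Saito. On the cycle map for torsion algebraic cycles of codimension two.
{\em Invent. Math.} {\bf 106} (1991) 443--460.

\bibitem[Sal93]{Sal93} P.~Salberger. Torsion cycles of codimension 2 and $\ell$-adic realizations of
motivic cohomology. In: {\em S\'eminaire de Th\'eorie des Nombres, Paris, 1991--92}, Progr. Math.
{\bf 116}, Birkh\"auser, 1993, 247--277.

\bibitem[Sko24]{Sko24} A.N.~Skorobogatov. Boundedness of the $p$-primary torsion of the Brauer group of
products of varieties. With an appendix by A.~Petrov. Preprint, 2024.

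\bibitem[SZ08]{SZ08} A.N.~Skorobogatov and Yu.G.~Zarhin. A finiteness theorem for the Brauer group of
abelian varieties and K3 surfaces. {\em J. Algebraic Geom.} {\bf 17} (2008) 481--502.

\bibitem[Zou26]{Zou26} H.~Zou. Rational multisections and unirationality of supersingular K3 surfaces.
arXiv:2611.26115.

\end{thebibliography}

\end{document}
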